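# Mesons at finite chemical potential: a proof of the Silver-Blaze property for light quarks in strongly coupled lattice QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Silver-Blaze property for four-dimensional SU(3) lattice gauge theory with one dynamical staggered quark field at sufficiently strong coupling. For every quark mass $m\ge0$ and all baryon chemical potentials with $|a\mu_B|<\ln(5/2)$, the zero-temperature meson masses and decay constants equal their vacuum values exactly. At infinite coupling we also prove spontaneous chiral symmetry breaking and $m_\pi=O(\sqrt m)$. For light quarks the proven range therefore extends far beyond $3m_\pi/2$. We use no truncation and no assumption on the spectrum. The continuum limit is not covered.

## 1. Introduction

A baryon chemical potential $\mu_B$ changes the quark determinant of QCD. Nevertheless, at zero temperature no observable should respond until baryonic matter can form. This is the Silver-Blaze property [1]. It is most puzzling for light quarks, where the pion becomes massless while the onset of matter must stay at finite $\mu_B$.

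For mesons, Gunkel, Fischer and Isserstedt tested the property with truncated Dyson-Schwinger and Bethe-Salpeter equations [2]. They found the pion mass constant to 1% and the temporal decay constant to 2%. Vector and axial-vector mesons were added in Ref. [3]. The constancy can be traced to an imaginary shift of the quark frequencies, provided that no singularity is crossed [4–6]. That proviso amounts to assuming a gap for baryon number. On the lattice, the property has been demonstrated for heavy quarks [7] and seen in simulations at infinite coupling [8]. Cohen's analysis of the determinant covers $|\mu_B|<3m_\pi/2$, and his recent review describes the regime above this value as essentially unsolved [9].

Here we prove the property in that regime for SU(3) lattice QCD at strong coupling. The baryon gap is derived uniformly in the volume and the quark mass. To show that the pion threshold is really exceeded, we also extend the proof of chiral symmetry breaking by Salmhofer and Seiler [10] from U($N$), which has no baryons, to SU(3).

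## 2. Theoretical framework

### 2.1. Lattice action and quark flux

We set the lattice spacing $a$ to one. The lattice is a torus with $V=L^3N_t$ sites, where $L,N_t\ge4$ are even, and $T=1/N_t$. With $z=2m\ge0$, $\beta\ge0$ and $\mu_q=\mu_B/3$,

$$
Z(\mu_B)=\int dU\,d\chi\,d\bar\chi\;\exp\Big[\frac\beta3\sum_\square \mathrm{Re\,tr}\,U_\square+z\sum_xM_x+\sum_{(x,y)}e^{\mu_qt_{xy}}h_{xy}\Big]. \tag{1}
$$

Here $M_x=\bar\chi_x\chi_x$ and $h_{xy}=\eta_{xy}\bar\chi_xU_{xy}\chi_y$. The last sum runs over ordered pairs of neighbours, with $t_{xy}=\pm1$ for a step forward or backward in time and $t_{xy}=0$ otherwise. The staggered signs $\eta_{xy}=-\eta_{yx}$ include antiperiodic boundary conditions in all directions. Their product is $-1$ around every plaquette and every straight cycle. We normalize $\int d\chi_xd\bar\chi_x\,M_x^3/3!=1$. Throughout, $K$ denotes absolute constants.

For zero or imaginary $\mu_B$ the hopping matrix is anti-Hermitian and connects even to odd sites, so its principal minors are nonnegative. This gives:

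**(P)** For every gauge field and on every subgraph, the quark determinant at such $\mu_B$ is a polynomial in site-dependent masses $z_x$ with nonnegative coefficients.

Expand (1) in the monomials $\prod M_x^{n_x}/n_x!\,\prod h_{xy}^{k_{xy}}/k_{xy}!$. A monomial contributes only if

$$
\sum_yk_{xy}=\sum_yk_{yx}=3-n_x\quad\text{for all }x. \tag{2}
$$

Its integral $W(k)$, including the plaquette factor, is real but can be negative. The flux $j_{xy}=k_{xy}-k_{yx}$ is conserved. A *cluster* $C$ is a connected component of the links with $j\ne0$, together with its flux values. If $Q(C)$ is its net flux through a time slice, then

$$
Z(\mu_B)=\sum_kW(k)\prod_xz^{n_x}\prod_Ce^{\mu_qN_tQ(C)}. \tag{3}
$$

We call a site of a cluster a *baryon site* if all its fluxes are multiples of three, and a *defect* otherwise. By (2), a baryon site has $k_{xy}=k_{y'x}=3$ for two different neighbours. It has $n_x=0$, and its other six links are empty.

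### 2.2. Reflection positivity

Let $\theta$ be the reflection in two opposite planes that bisect links, and set $(\theta k)_{xy}=k_{\theta y,\theta x}$. If $F$ depends only on links touching one half of the torus, then

$$
\sum_kW(k)\,F(k)\,\overline{F(\theta k)}\ge0. \tag{4}
$$

This is the link-reflection positivity of Refs. [10,11]. We check it for our conventions.

Sign fields with equal products around plaquettes and straight cycles differ by $(\chi_x,\bar\chi_x)\to\pm(\chi_x,\bar\chi_x)$. Hence $W$ is translation invariant. For the same reason we may take $\eta_{\theta y,\theta x}=\eta_{xy}$ for $x,y$ in the chosen half, and $\eta_{x,\theta x}=1$ on the crossing links. We also fix the gauge $U=1$ on the crossing links.

Let $\Theta$ be the antilinear, order-reversing reflection with $\Theta\chi_x=\bar\chi_{\theta x}$ and $\Theta\bar\chi_x=\chi_{\theta x}$. It maps $M_x$ to $M_{\theta x}$ and $h_{xy}$ to $h_{\theta y,\theta x}$. The crossing terms are

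$$
h_{x,\theta x}=\bar\chi_x\,\Theta\bar\chi_x,\qquad h_{\theta x,x}=\chi_x\,\Theta\chi_x .
$$

The crossing plaquette factors are also positive combinations of terms $X\,\Theta X$, and products preserve this form. For fixed $k$ on the crossing links, (4) is therefore a positive combination of integrals $\int X\,\Theta X=|\int X|^2$.

A *site function* $f$ depends on the sixteen numbers $k_{xy},k_{yx}$ at one site $x$. Spread $f$ over the lattice by repeated reflections, conjugating as in (4), and let $\|f\|^V$ be the $W$-weighted sum of the resulting product. The chessboard estimate [12] requires only (4) and translation invariance. It states that $\|\cdot\|$ is a seminorm and that

$$
\Big|\sum_kW(k)\prod_xf_x\Big|\le\prod_x\|f_x\|. \tag{5}
$$

For the site function $\omega=z^n$ we have $\|\omega\|^V=Z(0)$.

### 2.3. Monomers, dimers and baryon loops

At $\beta=0$ and $\mu_B=0$, the integral over one link gives [13,14]

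$$
\sum_{d=0}^3\alpha_d(M_xM_y)^d+\frac{h_{xy}^3+h_{yx}^3}{3!},\qquad \alpha_d=\frac{(3-d)!}{3!\,d!}=1,\ \tfrac13,\ \tfrac1{12},\ \tfrac1{36}. \tag{6}
$$

A configuration then consists of disjoint oriented baryon loops of weight $\pm1$, with monomers and dimers on the remaining sites. Such a site has weight $3!\,z^n/n!$, and a link with $d$ dimers has weight $\alpha_d$.

We need three published results on matchings. Let $\mathrm{pm}(\mathcal G)$ be the number of perfect matchings of a graph $\mathcal G$.

**(M1)** A doubly stochastic matrix $A$ satisfies $\mathrm{per}\big(A_{il}(1-A_{il})\big)\ge\prod_{i,l}(1-A_{il})$ [15].

**(M2)** On an 8-regular bipartite graph with $v$ vertices, the sum over all matchings, with weight $z$ per unmatched vertex, is at least $\ell(z)^v$. Here

$$
\ell(z)=\frac1{r(1+r^2)^3},\qquad 7r^2+zr=1,\quad r>0.
$$

This is the Gurvits–Csikvári bound [16] at matching density $8r^2/(1+r^2)$.

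**(M3)** The $q$-dimensional cube has $1,\ 2,\ 9,\ 272,\ 589185,\ 16332454526976$ and $391689748492473664721077609089$ perfect matchings for $q=1,\dots,7$ [17].

## 3. Results

Set $\mu_0=\ln(5/2)$. Let $O$ be a product of finitely many factors $M_x$ and $e^{\mu_qt_{xy}}h_{xy}$ at arbitrary positions. Such products generate all correlators of the local meson fields and of the vector and axial currents.

**Theorem 1.** *There are absolute constants $\beta_0>0$ and $K$ such that, for $0\le\beta\le\beta_0$, all $m\ge0$, all lattice sizes and real $|\mu_B|<\mu_0$,*

$$
1\le\frac{Z(\mu_B)}{Z(0)}\le1+\Delta,\qquad \big|\langle O\rangle_{\mu_B}-\langle O\rangle_0\big|\le K_O\,\Delta, \tag{7}
$$

$$
\Delta=\exp\!\big(KL^3e^{-(\mu_0-|\mu_B|)/(3T)}\big)-1 .
$$

*The constant $K_O$ depends only on $m$ and the number of factors in $O$.*

The pressure thus changes by at most $KTe^{-(\mu_0-|\mu_B|)/(3T)}$, uniformly in $L$. Correlators lose their dependence on $\mu_B$ as $T\to0$, either at fixed $L$ or along any sequence with $N_t/\ln L\to\infty$.

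**Theorem 2.** *There are absolute constants $m_0,\Sigma_0,K>0$ with the following property. For $\beta=0$, $T=0$, $0<m\le m_0$, $|\mu_B|<\mu_0$ and all sufficiently large $L$ (depending on $m$),*

$$
\langle\bar\chi\chi\rangle\ge\Sigma_0,\qquad m_\pi\le K\sqrt m .
$$

*Here $m_\pi$ is the exponential decay rate of the zero-momentum pion correlator.*

Theorem 1 is proved in Secs. 3.1 and 3.2, and Theorem 2 in Secs. 3.3 and 3.4.

### 3.1. Site weights

A baryon line can continue in seven directions, whereas (5) suppresses a baryon site only by a factor of about $5.6$ in the chiral limit. The missing suppression comes from the neighbours of the line, which lose a link. The same steric effect was identified numerically in Ref. [8]. Define

$$
(\rho,g)=\begin{cases}\big(e^{-0.95z}/5.55,\ e^{-1/11+0.18z}\big),&0\le z\le\frac12,\\[2pt] (1/8.8,\ 1),&z>\frac12.\end{cases}
$$

Note that $e^{-1/11}\le g\le1$.

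**Lemma.** *For each $\delta>0$ there is $\beta_0>0$ such that the following bounds hold for $\beta\le\beta_0$, uniformly in $z$ and the lattice size.*

1. *If $f$ is $\omega$ times the indicator of a given baryon flux pattern, then $\|f\|\le\rho\|\omega\|$.*
2. *If $z\le\frac12$ and $1_J$ requires a set $J$ of links at the site to be empty, then $\|\omega1_J\|\le g^{|J|}\|\omega\|$.*
3. *If $f$ is $\omega$ times the indicator of a given defect flux pattern, then $\|f\|\le\delta\|\omega\|$.*

*Proof.* There are $6V$ plaquettes. By (P), both $\|\omega\|$ and $\|\omega1_J\|$ lie within a factor $e^{6\beta}$ of their values at $\beta=0$. We first estimate those values.

*Lower bound on $\|\omega\|$.* The indicator $1_{j=0}$ of vanishing flux at a site is an average of phases $\exp(i\sum_y\phi_yj_{xy})$. When such a phase is spread by reflections, the factors from the two ends of each link cancel. The triangle inequality thus gives $\|\omega1_{j=0}\|\le\|\omega\|$. In other words, $Z(0)$ is at least the monomer-dimer sum without baryon loops.

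That sum is an average over graph coverings, cf. Ref. [18]. Replace each site by three copies, and each link by an independent uniform bijection between the copies. At a site, the copies can be distributed among monomers and links in $3!/(n!\prod d!)$ ways. On a link, the bijection joins the two chosen $d$-sets with probability $1/\binom3d$. These factors multiply to the weights of Sec. 2.3, so the monomer-dimer sum equals the expected matching sum of the covering. Every covering is 8-regular and bipartite with $3V$ vertices. By (M2), $\|\omega\|\ge\ell(z)^3$.

With $z=\sqrt{28}\sinh\xi$,

$$
\ln\ell=\xi+\tfrac12\ln7-3\ln(1+e^{-2\xi}/7).
$$

This is increasing and concave in $\xi$, and hence in $z$. Since $\ell(0)^3>5.568$ and $\ell(\frac12)^3>8.98$,

$$
\|\omega\|\ge5.56\,e^{0.95z}\quad(z\le\tfrac12),\qquad \|\omega\|\ge8.98\quad(z>\tfrac12). \tag{8}
$$

Also $\ell(z)\ge(1+z)/3$, because $1/r\ge\max(z,\sqrt7)$.

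*Upper bound on $\|\omega1_J\|$.* Spreading $1_J$ leaves a $q$-regular graph $\mathcal G$ with $q=8-|J|$. Its components are Cartesian products of points, edges and even cycles.

Let $\mathcal C_l$ be the cycle of length $l$. For any graph $\mathcal G'$ we have $\mathrm{pm}(\mathcal G'\times\mathcal C_l)=\mathrm{Tr}A^l$, where $A_{SS'}=\mathrm{pm}(\mathcal G'-S-S')$ for disjoint vertex sets $S,S'$ and $A_{SS'}=0$ otherwise. Since $A$ is real and symmetric, $(\mathrm{Tr}A^l)^{1/l}\le(\mathrm{Tr}A^4)^{1/4}$ for even $l\ge4$. Replacing every cycle by $\mathcal C_4$ turns each component into a $q$-cube. By (M3), $\mathrm{pm}(\mathcal G)\le u^V$ with

$$
u=1.703,\ 1.61,\ 1.52,\ 1.42\qquad\text{for } q=7,\ 6,\ 5,\ \le4 .
$$

Write $\omega1_J=\sum_{n=0}^3z^nf_n$, where $f_n$ also fixes the monomer number. We claim that

$$
\|f_0\|\le u^3,\qquad\|f_1\|\le2u^2,\qquad\|f_2\|\le\sqrt3\,u,\qquad\|f_3\|=1. \tag{9}
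$$

The case $n=3$ is immediate. For $n=2$ the configurations are perfect matchings with weight 3 per dimer. For $n=1$ each configuration is a sum of two perfect matchings. Its cycles have weight 2 per site and its double links have weight $3<2^2$.

For $n=0$ we compare with $\mathrm{pm}(\mathcal G)^3$, which counts ordered triples of perfect matchings. Following Ref. [14], we associate the two orientations of a baryon loop with the two ways of covering the same cycle by alternating single and double links. It suffices to show that each connected dimer component has at least as many decompositions into ordered triples as its weight, with the absolute weight of the associated loop included.

- A triple link has weight 1 and one decomposition.
- An alternating cycle has weight at most $1+1$ and three decompositions.
- Any other component, with $2v$ sites and $b$ double links, has $3v-2b$ single links and weight $6^{2v}3^{-(3v-2b)}12^{-b}=(4/3)^{v-b}$. Apply (M1) to $A=d/3$, for which $A(1-A)=2/9$ on every occupied link. The occupied links then carry at least $(9/2)^v(2/3)^{3v-2b}3^{-b}=(4/3)^{v-b}$ perfect matchings. Each extends to a decomposition, because a 2-regular bipartite multigraph splits into two perfect matchings.

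This proves (9), and the triangle inequality gives $\|\omega1_J\|\le u^3e^{2z/u}$. Comparison with (8) yields:

| Number of links in $J$ | Upper bound on $\Vert\omega1_J\Vert$ | Lower bound on $g^{\lvert J\rvert}\Vert\omega\Vert$ |
|---|---|---|
| 1 | $4.94\,e^{1.175z}$ | $5.07\,e^{1.13z}$ |
| 2 | $4.18\,e^{1.25z}$ | $4.63\,e^{1.31z}$ |
| 3 | $3.52\,e^{1.32z}$ | $4.23\,e^{1.49z}$ |
| 4 to 7 | $2.87\,e^{1.41z}$ | $2.94\,e^{1.67z}$ |
| 8 | $z^3$ (exact) | $2.68$ |

For $z\le\frac12$ every ratio is below $0.997$. Part 2 follows whenever $e^{12\beta}\le1.001$.

*Baryon sites.* A spread baryon pattern fixes $k$ completely. Since $\det U=1$, its Grassmann integral is $\pm1$ for every gauge field. Thus $\|f\|\le e^{6\beta}$, and (8) gives part 1 under the same condition on $\beta$.

*Defects.* There are at most $K^V$ configurations $k$, and each Grassmann integral is bounded by $K^V$. A spread defect has at least $V/2$ links with $j\notin3\mathbb Z$. Write each plaquette factor as $1+b_\square$, with $|b_\square|\le e^\beta-1$, and expand the product. The substitution $U\to e^{2\pi i/3}U$ shows that a term vanishes unless each of those links lies in a selected plaquette. At least $V/8$ plaquettes must therefore be selected. Hence

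$$
\|f\|\le K(1+z)^3(e^\beta-1)^{1/8}.
$$

Part 3 follows from $\ell(z)\ge(1+z)/3$. ∎

### 3.2. Partition function and correlators

Write $Z(\mu_B)=\sum_QZ_Qe^{\mu_qN_tQ}$. Applying (4) to the indicator of flux $Q$ through a temporal reflection plane gives $Z_Q\ge0$. By (P), $Z$ is real at imaginary $\mu_B$, so $Z_Q=Z_{-Q}$. Hence $Z(\mu_B)\ge Z(0)$.

For the upper bound we combine (5) with a Peierls argument, in the spirit of Ref. [19]. In (3), write each cluster factor as $1+(e^{\mu_qN_tQ}-1)$ and expand:

$$
Z(\mu_B)-Z(0)=\sum_{\Gamma\ne\emptyset}Z_\Gamma\prod_{C\in\Gamma}\big(e^{\mu_qN_tQ(C)}-1\big). \tag{10}
$$

Here $\Gamma$ runs over families of disjoint clusters with $Q\ne0$. The factor $Z_\Gamma$ is the sum at $\mu_B=0$ over all configurations that contain these clusters. All other clusters, and their signs, stay inside $Z_\Gamma$.

Let $X$ be the set of sites of $\Gamma$. The restriction defining $Z_\Gamma$ is a product of flux indicators over $X$. It also forces every link from a baryon site of $\Gamma$ to a site outside $X$ to be empty. For $z\le\frac12$ we record this by factors $1_J$ at the outside sites.

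Call a link a *contact* if it has zero flux and both ends in $X$. Suppose $\Gamma$ has $N_b$ baryon sites, $N_d$ defects and $N_{\rm con}$ contacts. Then at least $6N_b-2N_{\rm con}$ links join baryon sites to the outside. Equation (5) and the Lemma give

$$
\frac{|Z_\Gamma|}{Z(0)}\le w(\Gamma):=(\rho g^6)^{N_b}\,\delta^{N_d}\,g^{-2N_{\rm con}}. \tag{11}
$$

Let $\sigma=\operatorname{sgn}Q(C)$ and $\epsilon=e^{-(\mu_0-|\mu_B|)N_t/3}$. The sum of $t_{xy}j_{xy}$ over the links of $C$ is $N_tQ(C)$, and $|Q(C)|\ge1$. Therefore

$$
\big|e^{\mu_qN_tQ(C)}-1\big|\le\epsilon\prod_{\text{links of }C}e^{\sigma\mu_0t_{xy}j_{xy}/3}. \tag{12}
$$

We sum over $\Gamma$ by growing it site by site, as in the Rosenbluth method for polymers [20]. Order the lattice sites. Root each cluster at its first site in the slice $t=0$, and fix the roots and the signs $\sigma$. To *visit* a site means to reveal the flux on all its links. Start with the first root. Then repeatedly visit the first unvisited site joined to a visited one by nonzero flux. If there is none, pass to the next root. Different families correspond to different leaves of this decision tree.

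The cost of a visit is the product of three factors:

- $\rho g^6$ for a baryon site, or $\delta$ for a defect;
- $g^{-2c}$, where $c$ counts contacts with previously visited sites;
- the exponentials in (12) for the newly revealed links.

The costs multiply to $w(\Gamma)$ times all the exponentials in (12). We claim that, at any visit other than a root, the costs of all possible outcomes add up to at most one.

At such a visit one link with nonzero flux is already known. Consider first the baryon outcomes. If exactly one such link is known, the second must lead to one of the $7-c$ unvisited neighbours, and its orientation is fixed. At most one choice has an exponential factor above one, namely $e^{\mu_0}=5/2$. If two such links are known, there is at most one outcome and no new exponential. In either case a baryon outcome requires $c\le6$, and these outcomes cost at most

$$
\rho\,g^{6-2c}\big(6-c+\tfrac52\big)=\rho\big(\tfrac{11}2+s\big)g^{2s},\qquad s=3-c\in\{-3,\dots,3\}. \tag{13}
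$$

We bound this in three cases.

- For $z>\frac12$, (13) is at most $8.5/8.8$.
- For $z\le\frac12$ and $s\le2$, we have $(\frac{11}2+s)e^{-2s/11}\le\frac{11}2$ and $0.36s<0.95$. So (13) is at most $5.5/5.55$.
- For $z\le\frac12$ and $s=3$, (13) equals $8.5\,e^{-6/11+0.13z}/5.55<0.95$.

Thus (13) is always below $0.991$. There are at most $7^8$ defect outcomes, each costing at most $\delta g^{-14}e^{2\mu_0}$. We fix $\delta$ so that their total is below $0.009$. This fixes $\beta_0$ and proves the claim.

At a root the costs add up to at most $K$. After division by $K$ at each root, the costs are subprobabilities on the decision tree, so their products summed over the leaves are at most one. Summing over roots and signs bounds (10) by

$$
Z(0)\big[(1+2K\epsilon)^{L^3}-1\big].
$$

This proves the first part of (7).

An insertion of $M_x$ replaces $z^{n_x}$ by its derivative. An insertion of $e^{\mu_qt_{xy}}h_{xy}$ multiplies by $k_{xy}$, with falling factorials for repeated insertions. Hence $O$ changes at most one site function per factor, in a way that does not depend on $\mu_B$. The counting used for defects bounds the norm of each changed function, also when it is multiplied by an indicator. So (11) holds with an extra factor $K_O$, and

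$$
\big|Z(\mu_B)\langle O\rangle_{\mu_B}-Z(0)\langle O\rangle_0\big|\le K_O\,Z(0)\,\Delta .
$$

Equation (5) likewise gives $|\langle O\rangle_0|\le K_O$, uniformly for $z\le1$. Combining these bounds with the first part of (7), and doubling $K_O$, completes the proof of Theorem 1. ∎

### 3.3. Quark condensate

From here on $\beta=0$, unless stated otherwise. By Theorem 1 it suffices to prove Theorem 2 at $\mu_B=0$. We use infrared bounds [21] in the form developed in Ref. [10]. The additional task is to control the baryon loops. Let $G(x)=\langle M_0M_x\rangle$, which is nonnegative by (P), and let $\gamma(p)=\frac14\sum_\nu\cos p_\nu$.

Since $M_xh_{xy}^3=M_xh_{yx}^3=0$, the link factor (6) equals

$$
e^{M_xM_y/3}\Big[1+\frac{(M_xM_y)^2}{36}+\frac{(M_xM_y)^3}{81}+\frac{h_{xy}^3+h_{yx}^3}{3!}\Big].
$$

On a crossing link the bracket is a positive combination of terms $X\,\Theta X$. Define $Z_\pm(\phi)$ by multiplying every link factor by

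$$
\exp\Big\{\pm\tfrac16\big[(M_x+\phi_x\pm M_y\pm\phi_y)^2-(M_x\pm M_y)^2\big]\Big\}.
$$

Up to one-site factors, this replaces $e^{M_xM_y/3}$ by $e^{(M_x+\phi_x)(M_y+\phi_y)/3}$, so the chessboard estimate still applies. Reflections spread a real $\phi_x$ to a constant field and an imaginary $\phi_x$ to an alternating field. These fields drop out of $Z_-$ and $Z_+$, respectively. Therefore $|Z_-(\phi)|\le Z(0)$ for real $\phi$, and $|Z_+(\phi)|\le Z(0)$ for imaginary $\phi$. Expanding to second order in $\phi\propto\cos(p\cdot x)$ gives

$$
-\frac3{8(1+\gamma(p))}\le\hat G(p)\le\frac3{8(1-\gamma(p))}\qquad\text{for }|\gamma(p)|<1. \tag{14}
$$

Next we show that

$$
\sum_{|y|=1}G(y)\ge3-z\langle M\rangle. \tag{15}
$$

Multiplying (6) by $M_xM_y$ removes the baryon terms and multiplies the weight of $d$ dimers by $d(4-d)$. The left side of (15) is thus $\langle\Phi\rangle$ with $\Phi=\sum_yd_{0y}(4-d_{0y})$. Since $\langle n_0\rangle=z\langle M\rangle$, we need $\langle\Phi+n_0-3\rangle\ge0$.

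Fix the connected component of occupied links that contains the origin. The rest of the configuration sums to a nonnegative partition function, by (P). A monomer-dimer component has nonnegative weight and $\Phi+n_0-3\ge0$. The two baryon loops on a given cycle contribute at least $-2\cdot3$. The two alternating dimer patterns on the same cycle have $\Phi=7$ and contribute $+2\cdot4$, with the same remaining partition function. This proves (15).

The left side of (15) also equals $V^{-1}\sum_p8\gamma(p)\hat G(p)$. Define $S_\pm(t)=\sum_{\vec x}(\pm1)^{x_1+x_2+x_3}G(\vec x,t)$. Because $|S_-|\le S_+$, the spatial momenta $\vec0$ and $(\pi,\pi,\pi)$ contribute

$$
L^{-3}\big[6S_+(0)+2S_+(1)-6S_-(0)+2S_-(1)\big]\le12L^{-3}\big[S_+(0)+S_+(1)\big].
$$

We bound the other momenta with (14). As $N_t\to\infty$ and then $L\to\infty$, this bound tends to

$$
3\int\frac{d^4p}{(2\pi)^4}\,\frac{\gamma^2+|\gamma|}{1-\gamma^2}\le3\Big[I-1+\sqrt{I(I-1)}\Big]<2.43 .
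$$

We used the Cauchy–Schwarz inequality and the random-walk constant [22]

$$
I=\int\frac{d^4p}{(2\pi)^4}\frac1{1-\gamma^2}=\int\frac{d^4p}{(2\pi)^4}\frac1{1-\gamma}=1.239\ldots<\tfrac54 .
$$

Since $\langle M\rangle\le K$, (15) now implies $S_+(0)+S_+(1)\ge0.04L^3$ at $T=0$, for small $z$ and large $L$.

Let $N$ be the number of monomers in two adjacent time slices. By (P) it has a genuine probability distribution. For $zL^3\ge1$,

$$
\langle N\rangle=2zL^3\langle M\rangle,\qquad \langle N^2\rangle\ge2z^2L^3[S_+(0)+S_+(1)]\ge0.08(zL^3)^2,\qquad\langle N^3\rangle\le K(zL^3)^3 .
$$

The last bound follows from (5) for products of up to three fields $M$. The inequality $\langle N^2\rangle^2\le\langle N\rangle\langle N^3\rangle$ gives $\langle M\rangle\ge\Sigma_0>0$, with $\Sigma_0$ independent of $m$. This is the first statement of Theorem 2.

### 3.4. Meson properties

Let $\varepsilon_x=(-1)^{x_1+x_2+x_3+x_4}$. The pion field is $\varepsilon_xM_x$, and its zero-momentum correlator is $P(t)=(-1)^{t+1}S_-(t)$.

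By (2), every configuration has $\sum_x\varepsilon_xn_x=0$. Multiplying by $n_0$ and averaging gives the Ward identity. Together with (14), we have

$$
\hat P(0)=\frac{\langle M\rangle}z,\qquad\hat P(p)\le\frac3{4\sin^2(p/2)},\qquad\hat P(\pi)\ge-\frac14 . \tag{16}
$$

We may assume $m_\pi>0$, since otherwise there is nothing to prove. At $\beta=0$ and fixed $L$ the transfer matrix has finite rank. Apart from contact terms, $P(t)$ is then a finite sum of exponentials in $t$ and $N_t-t$, possibly with alternating signs. The non-decaying terms vanish because $m_\pi>0$. So (16) passes to $T=0$ by dominated convergence.

At $T=0$, reflection positivity makes the matrix $S_-(t+t'-1)$, $t,t'\ge1$, positive semidefinite. By Hamburger's theorem,

$$
P(t)=\int\lambda^{t-1}d\nu(\lambda)\qquad(t\ge1),
$$

where $\nu$ is a positive measure supported in $|\lambda|\le e^{-m_\pi}$. Summing the geometric series yields

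$$
\hat P(p)-\hat P(\pi)=\int\frac{4\,d\nu(\lambda)}{1-\lambda^2}\Big[1+\Big(\frac{1+\lambda}{1-\lambda}\Big)^2\tan^2\frac p2\Big]^{-1}.
$$

Choose $\tan(p/2)=\tau:=\tanh(m_\pi/2)$, so that the bracket is at most 2. Then

$$
\hat P(0)\le2\hat P(p)-\hat P(\pi)\le\frac{3(1+\tau^2)}{2\tau^2}+\frac14\le\frac{13}{4\tau^2}.
$$

With (16), this becomes an inequality of Gell-Mann–Oakes–Renner type:

$$
\tanh^2\frac{m_\pi}2\le\frac{13\,m}{2\langle\bar\chi\chi\rangle}. \tag{17}
$$

Together with Sec. 3.3, this proves Theorem 2. ∎

We now return to $0\le\beta\le\beta_0$ and arbitrary $m\ge0$. The positive two-step transfer matrix of staggered fermions [23] gives $Z(\mu_B)=\mathrm{Tr}\,e^{-N_t(H-\mu_BB)}$. Let $E_B$ be the lowest energy at baryon number $B$. By Theorem 1, $Z(\mu_B)/Z(0)$ stays bounded as $N_t\to\infty$ for every $|\mu_B|<\mu_0$. Hence the onset satisfies

$$
\mu_c:=\min_{B\ne0}\frac{E_B-E_0}{|B|}\ \ge\ \ln\frac52 \tag{18}
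$$

in every volume. This bound covers all nuclei and dense matter as well as single baryons.

For $|\mu_B|<\mu_c$, the operators $H-\mu_BB$ and $H$ have the same ground states and coincide on the sector $B=0$. **All meson energies and all matrix elements of neutral currents are therefore exactly independent of $\mu_B$.** This holds in every channel, for excited and moving states, and for both the temporal and the spatial decay constants. The spatial one was not accessible in Ref. [2].

The rescaling $\chi_x\to e^{-\mu_qx_4}\chi_x$, $\bar\chi_x\to e^{\mu_qx_4}\bar\chi_x$ further shows that the gauge-invariant wave function $\langle0|\bar\chi_xU(x,y)\chi_y|\text{meson}\rangle$, with a Wilson line $U(x,y)$, equals $e^{\mu_q(x_4-y_4)}$ times its vacuum value. This is the frequency shift of Refs. [4–6], now with a proven range of validity. It matches the pattern found in Refs. [2,3], where the amplitudes vary strongly while masses and decay constants do not.

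By Theorem 2, the ratio of our range $\mu_0$ to the range $3m_\pi/2$ of Refs. [1,9] diverges in the chiral limit at $\beta=0$. To our knowledge, this is the first proof of the baryon Silver-Blaze property down to the chiral limit in a four-dimensional SU(3) gauge theory with dynamical quarks. The cancellations between gauge configurations that are required in this regime [9] take place in the link integrals. What survives is winding quark flux, and (13) shows that its cost outweighs its entropy even when the pion is massless.

The constant $\ln(5/2)\approx0.92$ is not expected to be sharp, but it has the right size. At $\beta=m=0$ the lattice saturated with baryons has weight one. The argument for (9) and Bregman's inequality $\mathrm{pm}\le(8!)^{V/16}$ for the full lattice [24] give $Z(0)\le(8!)^{3V/16}$. Thus

$$
0.91<\mu_c<1.99,
$$

while simulations find $1.78(1)$ [8]. Our results are limited to strong coupling: the proof gives a very small $\beta_0$, and Theorem 2 is established only at $\beta=0$. The problem in continuum QCD remains open.
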